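\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\di}{{\rm div}\,}
\newcommand{\dist}{{\rm dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Magnetic reconnection in two dimensions]
{Magnetic reconnection in two dimensions: \\
Petschek's limit and reverse currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 76W05, 35Q35; Secondary 31A05, 35B50.}

\keywords{Magnetic reconnection, MHD, Petschek's rate, plasmoids,
monotonicity formula}

\begin{abstract}
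We study the planar induction equation with a bounded velocity and a
bounded magnetic field. The setting includes incompressible,
compressible and Hall MHD. Our main result bounds the mean
reconnection rate by $C(1/\log R+\e)$, where $R$ is the magnetic
Reynolds number and $\e$ measures the current of reverse sign in the
region which has not yet reconnected. Thus, for a current-free inflow,
Petschek's logarithmic limit holds without steadiness, symmetry or
linearization, and with any number of plasmoids. A rate independent of
the resistivity requires reverse currents throughout the range of
scales. Examples show that both terms have the right order.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
How fast two magnetic flux systems can merge when the resistivity is
small is a central question of plasma physics. In Alfv\'en units the
model of Sweet \cite{Sw} and Parker \cite{Pa} gives the rate
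$R^{-1/2}$, where $R$ is the magnetic Reynolds number. In 1964 Petschek
\cite{Pe} proposed a much faster regime, whose maximal rate is of order
$1/\log R$. The logarithm comes from the weakening of the incoming
field near the X-point. His derivation is formal: the flow is steady
and symmetric, there is one X-point, and the inflow is a small
current-free perturbation of a uniform field.
\par
Whether this logarithm is a true obstruction has been debated since.
Sonnerup \cite{So}, and later Priest and Forbes \cite{PF86}, found
formal steady configurations without it, in which the inflow carries
currents; see \cite{Va,SP,PF} for the discussion. The theory of
plasmoid chains \cite{ST,BHYR,ULS} predicts a rate independent of $R$
by another route, namely strong time dependence and a hierarchy of
X-points. It assumes that the upstream field keeps its full strength at
every level of the hierarchy (see Assumption II in \cite{ULS}). We
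refer to \cite{CLS} for a review of the rate problem.
\par
The purpose of this paper is to decide whether time dependence, or any
complexity of the reconnection layer, can by itself remove Petschek's
logarithm. We prove that it cannot. We work with the equation for the
flux function,
\begin{equation}\label{ind}
\partial_t a+u\cdot\nabla a=\eta\,\Delta a ,
\end{equation}
and with conservation of mass. The momentum equation is not used, so
the result applies at once to the usual fluid models of a plasma (see
Sect.~\ref{s2.1}).
\smallskip\par
Our main result (see Theorem~\ref{main}) states that the normalized
mean reconnection rate $M$ of every solution satisfies
\begin{equation}\label{intro}
M\le C\Big(\frac1{\log (L/\ell)}+\e(\ell,L)\Big).
\end{equation}
Here $[\ell,L]$ is any range of lengths between the resistive length
and the distance which the plasma can travel. The number $\e(\ell,L)$
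measures, on these scales, the current in the inflow whose sign is
opposite to that of the reconnecting sheet. Currents inside the jets
and the islands are unrestricted. If the inflow has no reverse
current, then \eqref{intro} is Petschek's limit. The same limit holds
if the reverse current is as large as $\eta^{-\gamma}$ with
$\gamma<1$. Conversely, reconnection at rate $M$ forces a reverse
current of strength $M/C$ in every range of scales of logarithmic
length $C/M$ (see Corollary~\ref{cor}). Theorem~\ref{example} shows
that each term of \eqref{intro} is attained, up to a constant, within
the class considered.
\par
The proof has two parts. The plasma which crosses the separatrix has a
bounded speed, so it cannot leave the neighbourhood of the X-point
quickly. At a well chosen time it therefore keeps the two flux systems
apart by an angle of order at least $M$ on every scale
(Proposition~\ref{gap}). On the other hand, two subharmonic functions
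separated in this way lose a definite part of their slopes from each
scale to the next smaller one (Proposition~\ref{mono}). A bounded
field can afford only $C/M$ such losses. For the second part we use
Carleman's differential inequality \cite{Ca} in the two-phase form of
Alt, Caffarelli and Friedman \cite{ACF}, keeping the angular defect.
The role of this defect is familiar from the study of harmonic measure
on the two sides of a curve \cite{BCGJ}. The link between the opening
angle and the weakening of the field is Petschek's idea; a recent
scaling version for steady flows is given in \cite{Liu}.
\smallskip\par
The closest rigorous result known to us is due to Eyink and Aluie
\cite{EA}. They show that flux conservation can fail in the ideal limit
only if advected loops lose rectifiability, or the fields are
unbounded, or current sheets meet vortex sheets. This gives no bound on
the rate for the configurations above, in which the fields are bounded
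and such sheets do meet. Conservation of $\int a^2dx$ in the ideal
limit \cite{FL} does not restrict the rate either, since level sets of
$a$ can merge while their areas are preserved. The papers \cite{CCL,CH}
prove that reconnection occurs in MHD and in MHD with electron inertia.
To our knowledge, \eqref{intro} is the first rigorous bound of
Petschek's type, even for steady flows.
\par
Let us also say what is not proved here. We do not decide whether the
MHD dynamics produces the reverse currents which a rate independent of
$R$ requires. Our examples have a localized resistivity and satisfy no
prescribed momentum equation; thus they do not bear on the objections
to Petschek's regime for uniform resistivity \cite{Bi,Ku}. Finally, the
constant $C$ is not optimized, and \eqref{intro} does not conflict with
the rates observed at numerically accessible $R$.
\smallskip\par
Section~\ref{s2} contains the hypotheses, the models which satisfy
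them, the definition of the reconnected flux and the statement about
examples. The main result is stated and proved in Section~\ref{s3}.
The examples are constructed in the Appendix, Section~\ref{App}.

\section{Description of the model}\label{s2}
Fix $T>0$. Let $a:[0,T]\times\R^2\to\R$ be continuous together with
$\partial_ta$, $\nabla a$ and $\nabla^2a$. The magnetic field is
$\nabla^\perp a$ and the current is $j=\Delta a$. We suppose that
\eqref{ind} holds with a continuous velocity $u(t,x)$ and a continuous
resistivity $\eta(t,x)$, and we impose the following conditions.
\medskip\par
\noindent\textbf{Condition (C1):} {\it There are positive constants
$U$, $B$ and $\eta_0$ such that}
\[
|u|\le U,\qquad |\nabla a|\le B,\qquad 0\le\eta\le\eta_0 .
\]
\noindent\textbf{Condition (C2):} {\it There are a constant $\Gamma$
and a continuous density $\varrho$ such that $1\le\varrho\le\Gamma$ and
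$\partial_t\varrho+\di(\varrho u)=0$ in the sense of distributions.}
\medskip\par
No bound on the derivatives of $u$ or $\eta$ is required. Below
$D(x,r)$ is the closed disc with centre $x$ and radius $r$,
$D_r=D(0,r)$, and $z_\pm=\max(\pm z,0)$.

\subsection{Motivation}\label{s2.1}
These conditions hold for smooth solutions of the following models,
whenever the velocity and the field are bounded. Periodic solutions are
regarded as functions on $\R^2$. A spatially constant electric field is
removed by adding a function of time to $a$.

\subsubsection{Incompressible MHD}
Here \eqref{ind} is coupled with
\[
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u-j\nabla a+f,
\qquad \di u=0 ,
\]
and ({\bf C2}) holds with $\varrho=\Gamma=1$. The viscosity $\nu\ge0$
and the force $f$ play no role. The resistivity may be uniform,
localized, or a function of the solution.

\subsubsection{Compressible MHD}
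For fields independent of the third coordinate, with or without a guide
field, the flux function solves \eqref{ind}. Condition ({\bf C2}) holds
if the density is bounded above and away from zero, and $\Gamma$ is the
ratio of these bounds.

\subsubsection{Hall MHD}
In incompressible Hall MHD with the same symmetry, \eqref{ind} holds
with $u$ equal to the planar part of the electron velocity. This field
is divergence free, and $U$ is now a bound on its modulus.

\subsection{Reconnected flux}
We describe two flux systems which are initially apart. The reference
level is set to zero by adding a constant to $a$.
\medskip\par
\noindent\textbf{Condition (C3):} {\it The set $\{a(0,\cdot)>0\}$ is
the union of two disjoint open sets $G^+$ and $G^-$.}
\medskip\par
For $t\in[0,T]$ and $c\in\R$ let
\[
\Omega(t,c)=\{(s,x)\in[0,t]\times\R^2:\ a(s,x)>c\}.
\]
\begin{defn}
A level $c\ge0$ is reconnected by time $t$ if some path in
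$\Omega(t,c)$ joins $\{0\}\times G^+$ to $\{0\}\times G^-$. The
reconnected flux $A(t)$ is the supremum of these levels, and $A(t)=0$
if there are none. The mean reconnection rate and the inflow region are
\[
M=\frac{A(T)}{UBT},\qquad I(t)=\{x:\ a(t,x)>A(t)\}.
\]
\end{defn}
The function $A$ is nondecreasing and $A(0)=0$. Since paths are
compact, no level $c\ge A(t)$ is reconnected by time $t$.
Lemma~\ref{contact} below shows that $A$ is finite.

\begin{remark}
{\rm In the usual geometry $G^+$ and $G^-$ lie above and below a
current sheet, and $A(t)$ is the running maximum of the value of $a$ at
the dominant X-point. This is the standard measure of reconnected flux.
The region $I(t)$ consists of the field lines which have not yet
reached the main separatrix. The function $a$ has a valley along the
sheet, so the current of the sheet is positive.}
\end{remark}

Accordingly we call $j_-$ the \emph{reverse current}, and we set
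\begin{equation}\label{eps}
\e(\ell,L)=\sup\Big\{\frac1{Br}\int_{D(x,r)\cap I(t)}j_-(t,y)\,dy\ :\
0\le t\le T,\ x\in\R^2,\ \ell\le r\le L\Big\}.
\end{equation}
This number is dimensionless. A straight reverse sheet across which the
field jumps by $\theta B$ contributes $2\theta$ to it.
\par
The next theorem provides solutions for which $M$ and $\e$ can be
estimated. It is proved in Section~\ref{App}, and it serves only to
show that the main result is optimal.

\begin{theorem}\label{example}
There are absolute constants $\de_0>0$ and $C_0\ge1$ with the following
property. For each $\de\in(0,\de_0]$ equation \eqref{ind} has a
solution on $[0,\infty)\times\R^2$, with $u$, $\eta$ and $\nabla a$
independent of time, which satisfies {\bf (C1)}--{\bf (C3)} with
$U=B=C_0$ and $\eta_0=\Gamma=1$, and for which
\[
A(t)=\de t,\qquad
\e(1,L)\le C_0\,\de\,\min\big(1,Le^{-1/\de}\big)
\quad\mbox{for all } L\ge1 .
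\]
\end{theorem}

\section{The reconnection rate}\label{s3}
We can now state the main result.

\begin{theorem}\label{main}
Assume {\bf (C1)}--{\bf (C3)}. There is a constant $C_1\ge11$,
depending only on $\Gamma$, such that
\begin{equation}\label{bound}
M\le C_1\Big(\frac1{\log(L/\ell)}+\e(\ell,L)\Big)
\end{equation}
whenever $\ell\ge\eta_0/U$ and $2\ell\le L\le UT$.
\end{theorem}

\begin{cor}\label{cor}
Assume {\bf (C1)}--{\bf (C3)}.
\par
{\bf (i)} If $j\ge0$ in $I(t)$ for all $t$, and $R=U^2T/\eta_0\ge2$,
then $M\le C_1/\log R$.
\par
{\bf (ii)} Let $2<p\le\infty$, $L_0\le UT$ and $R=UL_0/\eta_0\ge4$. If
\[
\|j_-(t)\|_{L^p(D(x,L_0)\cap I(t))}\le B\,L_0^{2/p-1}
\quad\mbox{for all $t$ and $x$},
\]
then $M\le C(p,\Gamma)/\log R$.
\par
{\bf (iii)} If $M>0$, $\ell\ge\eta_0/U$ and
$L=\ell e^{2C_1/M}\le UT$, then $\e(\ell,L)\ge M/(2C_1)$.
\end{cor}
\begin{proof}
Parts (i) and (iii) follow directly from \eqref{bound}. For (ii) take
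$\ell=\eta_0/U$ and $L=\ell\sqrt R$. H\"older's inequality gives
$\e(\ell,L)\le\pi(L/L_0)^{1-2/p}=\pi R^{1/p-1/2}$.
\end{proof}

\begin{remark}
{\rm {\bf (1)} Let $\eta_0\to0$ with $U,B,T,\Gamma$ fixed, and suppose
that $j\ge-\eta_0^{-\gamma}$ in the inflow for some $\gamma\in(0,1)$.
Part (ii) with $p=\infty$ and $L_0=B\eta_0^\gamma$ gives
$A(T)=O(1/|\log\eta_0|)$.
\par
{\bf (2)} The solutions of Theorem~\ref{example} have $M=\de/C_0^2$
for every $T$. Take $\ell=1$. For $L=UT=e^{1/(2\de)}$ the first term in
\eqref{bound} is comparable to $M$ and the second is exponentially
small. As $L=UT\to\infty$ the first term tends to zero and the second
stays below a multiple of $M$. Hence neither term can be replaced by
one of smaller order.}
\end{remark}

We turn to the proof. Measuring length, time and flux in the units
$\ell$, $\ell/U$ and $B\ell$, we may assume that
\[
U=B=\ell=1,\qquad 0\le\eta\le1,\qquad 2\le L\le T .
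\]
We write $\e=\e(1,L)$. The letter $C$ denotes positive constants which
depend only on $\Gamma$. We begin with four lemmas. The first one is a
local maximum principle.

\begin{lemma}\label{maxp}
Let $O$ be a union of components of $\Omega(t,c)$ and let
$v=(a-c)1_O$. Then $v$ is locally Lipschitz on $[0,t]\times\R^2$ and
$1$-Lipschitz in $x$. For each $s\le t$,
\begin{equation}\label{kato}
\Delta v(s,\cdot)\ge j(s,\cdot)\,1_{\{v(s,\cdot)>0\}}
\end{equation}
in the sense of distributions. Moreover, for $0\le s\le s'\le t$,
$x_0\in\R^2$ and $r>0$,
\begin{equation}\label{speed}
v(s',x_0)\le\max_{D(x_0,r)}v(s,\cdot)+3e^{5(s'-s)-r}.
\end{equation}
\end{lemma}
\begin{proof}
The set $O$ is relatively open, and $a=c$ on its relative boundary. The
Lipschitz bounds follow by stopping a segment where it first leaves
$O$. Let $\beta$ be smooth and convex, zero near $(-\infty,0]$, with
$\beta'\le1$. Then $\beta(v)$ is $C^2$ in $x$ and
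$\Delta\beta(v)\ge\beta'(v)j$. Letting $\beta'$ tend to
$1_{(0,\infty)}$ we get \eqref{kato}.
\par
To prove \eqref{speed} take $x_0=0$, denote the maximum by $m$, and put
\[
H(s',x)=\exp\big(\sqrt{1+|x|^2}-r+5(s'-s)\big).
\]
Since $|\nabla H|\le H$ and $0\le\Delta H\le3H$, we have
$(\partial_{s'}+u\cdot\nabla-\eta\Delta)H\ge H>0$. At time $s$ we have
$v\le m+(|x|-r)_+<m+H$. Also $v-H\to-\infty$ as $|x|\to\infty$,
uniformly in time. If $v-m-H$ were positive somewhere in
$[s,t]\times\R^2$, it would attain its maximum at a point of $O$ with
$s'>s$. There $v=a-c$ solves \eqref{ind}, while
$(\partial_{s'}+u\cdot\nabla-\eta\Delta)(v-H)\ge0$. This is a
contradiction. Hence $v\le m+H$, and $x=0$ gives \eqref{speed}.
\end{proof}

Taking $s=0$ and $r\to\infty$ in \eqref{speed}, we see that each
component of $\Omega(t,c)$ meets $\{0\}\times\R^2$. If $c\ge A(t)$, it
therefore meets exactly one of the sets $\{0\}\times G^\pm$, and we
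give its points the corresponding \emph{sign}. The sign of a point
$(s,x)$ does not depend on the pair $(t,c)$ used to define it. Indeed,
its component in $\Omega(s,c)$ meets the initial plane and lies in both
$\Omega(t,c)$ and $\Omega(s,A(s))$. For $c\ge A(s)$ we set
\[
v_c^\pm(s,x)=
\begin{cases}
a(s,x)-c & \mbox{if $a(s,x)>c$ and $(s,x)$ has the sign $\pm$},\\
0 & \mbox{otherwise}.
\end{cases}
\]
Thus $v_c^+v_c^-=0$ and $v_c^++v_c^-=(a-c)_+$. If $c\ge A(t)$, then
Lemma~\ref{maxp} applies to $v_c^\pm$ on $[0,t]$.
\par
The next lemma shows that the two systems must be close to each other
before they reconnect.

\begin{lemma}\label{contact}
Let $0\le t<t+\tau\le T$ and $A(t)<\infty$. Suppose that
$A(t+\tau)\ge A(t)+d$ for some $d\in[12,\infty)$. Then $d\le11\tau$,
and there are points $x^\pm$ such that
\[
|x^+-x^-|\le11\tau,\qquad v^\pm_{A(t)}(t,x^\pm)\ge d/2 .
\]
\end{lemma}
\begin{proof}
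There is a path in $\Omega(t+\tau,A(t)+3d/4)$ from $\{0\}\times G^+$ to
$\{0\}\times G^-$. Let $P^\pm=\{v^\pm_{A(t)}(t,\cdot)\ge d/2\}$. Apply
\eqref{speed} to $(a-A(t))_+$ with $r=5\tau$. Since $3d/4-3\ge d/2$,
every point $(s,x)$ of the path with $s\ge t$ satisfies
$\dist(x,P^+\cup P^-)\le5\tau$.
\par
Suppose that $\dist(P^+,P^-)>10\tau$, the distance being infinite if
one set is empty. Mark the points of the path with $s\ge t$ by the sign
of the nearer set $P^\pm$, and those with $s\le t$ by their own sign.
The two rules agree for $s=t$, and the mark is locally constant along
the path. This is impossible, because the end points have opposite
marks. Hence the points $x^\pm$ exist. They have opposite signs, so
$a(t,\cdot)\le A(t)$ somewhere on the segment between them. As
$|\nabla a|\le1$, this gives $d\le|x^+-x^-|$.
\end{proof}

With $t=0$ the lemma yields
\begin{equation}\label{crude}
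A(\tau)\le11\tau\quad\mbox{for }2\le\tau\le T,
\qquad\mbox{and so}\quad M\le11 .
\end{equation}
We may therefore assume from now on that $\e\le1$. The third lemma is
the only place where conservation of mass is used.

\begin{lemma}\label{transport}
Let $c\ge A(t)$ and let $v$ be one of $v_c^+$, $v_c^-$ and $(a-c)_+$.
Let $f=\Theta(v)$, where $\Theta\ge0$ is $C^1$ with bounded derivative.
Suppose that $1\le\tau\le t$ and $\tau\le\rho\le L/4$. Let
$\Sigma\subset D_\rho$ be compact, and let $\Sigma_\tau$ be its closed
$\tau$-neighbourhood. Then
\[
\int_\Sigma f(t-\tau,x)\,dx\le\Gamma\int_{\Sigma_\tau}f(t,x)\,dx
+C\|\Theta'\|_\infty\,\tau\rho .
\]
\end{lemma}
\begin{proof}
Test \eqref{kato} with a standard cut-off function equal to $1$ on
$D_{2\rho}$ and supported in $D_{4\rho}$. We have $|\nabla v|\le1$,
$|j|=j+2j_-$ and $\{v(s,\cdot)>0\}\subset I(s)$. Hence
\begin{equation}\label{current}
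\int_{D_{2\rho}\cap\{v(s,\cdot)>0\}}|j(s,x)|\,dx\le C\rho+8\e\rho
\le C\rho,\qquad s\le t .
\end{equation}
By \eqref{ind},
$|(\partial_s+u\cdot\nabla)f|\le\|\Theta'\|_\infty|j|1_{\{v>0\}}$
almost everywhere. Let $\phi$ be Lipschitz and nonincreasing, equal to
$1$ on $(-\infty,0]$ and to $0$ on $[\gamma,\infty)$, where $\gamma>0$.
The function $\xi(s,x)=\phi(\dist(x,\Sigma)-(s-t+\tau))$ satisfies
$(\partial_s+u\cdot\nabla)\xi\ge0$ almost everywhere, because
$|u|\le1$. Testing the equation in ({\bf C2}) with $f\xi$ we obtain
\[
\int(\varrho f\xi)(t-\tau)\,dx\le\int(\varrho f\xi)(t)\,dx
+\Gamma\|\Theta'\|_\infty\int_{t-\tau}^t\!\int\xi\,|j|\,
1_{\{v>0\}}\,dx\,ds .
\]
It remains to let $\gamma\to0$ and to use \eqref{current}.
\end{proof}

The last lemma collects standard properties of subharmonic functions,
with the errors due to the reverse current. For a function $w$ on
$\R^2$ put
\[
S_w(\rho)=\max_{D_\rho}w,\qquad E_w(\rho)=\int_{D_\rho}|\nabla w|^2dx,
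\qquad\mbox{and let}\quad e(\rho)=2\e\rho+2 .
\]

\begin{lemma}\label{pot}
Let $w=v_c^\pm(s,\cdot)$ with $c\ge A(s)$, and let $1\le\rho\le L/4$.
Then, with absolute constants $C$ and $C_*\ge1$,
\begin{align}
S_w(\rho)&\le\max_{\partial D_\rho}w+e(\rho),\label{p1}\\
S_w(\rho)&\le\frac1{\pi\rho^2}\int_{D_{2\rho}}w\,dx+e(\rho),\label{p2}\\
\int_{D_\rho\cap\{w<h\}}|\nabla w|^2dx&\le
Ch\big(S_w(2\rho)+\e\rho\big),\qquad h>0 .\label{p3}
\end{align}
If $1\le r<\rho$ and $w$ has a zero on $\partial D_{r'}$ for each
$r'\in[r,\rho]$, then
\begin{equation}\label{p4}
S_w(r)-e(\rho)\le\Big(\frac{2\pi E_w(\rho)}{\log(\rho/r)}\Big)^{1/2}
\le C_*\,\frac{S_w(2\rho)+\e\rho}{\sqrt{\log(\rho/r)}}\,.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{kato}, $\Delta w\ge-\mu$ with $\mu=j_-(s,\cdot)1_{I(s)}$. Let
$w_1$ and $\mu_1$ be the convolutions of $w$ and $\mu$ with a smooth
probability density which is supported in $D_1$ and bounded by $1$.
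Then $|w-w_1|\le1$ and $\mu_1\le\e$. The integral of $\mu_1$ over any
disc of radius $z\le L$ is at most $\pi\e z$: use $\mu_1\le\e$ if
$z\le1$, and \eqref{eps} otherwise. Hence for $x\in D_{2\rho}$
\[
0\le P(x):=\frac1{2\pi}\int_{D_{2\rho}}\log\frac{4\rho}{|x-y|}\,
\mu_1(y)\,dy\le\frac1{2\pi}\int_0^{4\rho}\pi\e z\,\frac{dz}z=2\e\rho .
\]
The function $w_1-P$ is subharmonic inside $D_{2\rho}$. The maximum
principle gives \eqref{p1}, and the mean value inequality on the discs
$D(x,\rho)$, $x\in D_\rho$, gives \eqref{p2}.
\par
Let $0\le\zeta\le1$ be equal to $1$ on $D_\rho$ and supported in
$D_{2\rho}$, with $|\Delta\zeta|\le C\rho^{-2}$. Testing
$\Delta w\ge-\mu$ with $\zeta\min(w,h)$ yields
\[
\int_{\{w<h\}}\zeta|\nabla w|^2dx\le
\int\Big(\int_0^{w}\min(z,h)\,dz\Big)\Delta\zeta\,dx+2h\e\rho .
\]
The inner integral lies between $0$ and $hw$, and \eqref{p3} follows.
\par
Finally we use the Courant--Lebesgue argument. For almost every
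$r'\in[r,\rho]$,
\[
\big(\max_{\partial D_{r'}}w\big)^2\le
2\pi r'\int_{\partial D_{r'}}|\nabla w|^2 .
\]
Divide by $r'$ and integrate. We find a radius $r'$ for which this
maximum does not exceed the middle term of \eqref{p4}, and we apply
\eqref{p1} at that radius. The second inequality in \eqref{p4} follows
from \eqref{p3} as $h$ decreases to $S_w(2\rho)$.
\end{proof}

We now choose the time and the place at which the field will be
examined. Put $\la=12\exp(16C_*^2)$. Let $K$ be a large constant,
depending only on $\Gamma$, which is fixed at the end. The constants
$C$ do not depend on $K$. Until the proof of Theorem~\ref{main} we
assume that
\begin{equation}\label{standing}
M>0,\qquad \e\le M/K,\qquad L\ge K^2/M^4 .
\end{equation}
Take $\tau_0\in[K/M^2,2K/M^2]$ such that $T/\tau_0$ is an integer. As
in the rising sun lemma, let the integer $n\in[0,T/\tau_0]$ maximize
$A(n\tau_0)-Mn\tau_0/2$. The maximum is at least $MT/2$, so $n\ge1$. We
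fix
\[
t=(n-1)\tau_0,\qquad d=A(t+\tau_0)-A(t),\qquad
\tau_1=\frac{121\tau_0}M,\qquad\tau_2=\frac{ML}{132\la}.
\]
By \eqref{crude}, $MT/2\le11(t+\tau_0)$. For large $K$ this gives
$t\ge ML/44$. Therefore $\tau_2\le t$ and $3\la\tau_2\le L/4$. Note
also that $\tau_1\ge11\tau_0$ and $M\tau_1\ge K$, whence
\begin{equation}\label{small}
e(\rho)=2\e\rho+2\le4M\rho/K\qquad\mbox{for }\rho\ge\tau_1 .
\end{equation}

Maximality of $n$ gives $d\ge M\tau_0/2\ge12$. Thus Lemma~\ref{contact}
provides points $x^\pm$ and the bound $d\le11\tau_0$. We move the
origin to $x^+$. Next let $0\le\tau\le t$, and let $k$ be the integer
with $(k-1)\tau_0\le\tau<k\tau_0$. Using maximality again,
\[
A(t-\tau)\le A((n-k)\tau_0)\le A(n\tau_0)-Mk\tau_0/2
\le A(t)+11\tau_0-M\tau/2 .
\]
Consequently
\begin{equation}\label{back}
A(t)-A(t-\tau)\ge M\tau/4\qquad\mbox{for }\tau_1\le\tau\le\tau_2 .
\end{equation}
Finally we set
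\[
\sigma=M\tau_0/8,\qquad c=A(t)+\sigma,\qquad v^\pm=v_c^\pm,\qquad
N=\{x:\ a(t,x)\le c\},
\]
and we write $S^\pm$, $E^\pm$ for $S_w$, $E_w$ with $w=v^\pm(t,\cdot)$.
Thus $N$ is the set on which both $v^+(t,\cdot)$ and $v^-(t,\cdot)$
vanish. For large $K$,
\begin{equation}\label{seed}
v^\pm(t,x^\pm)\ge d/2-\sigma\ge\sigma\ge\frac K{8M}>3 .
\end{equation}

The following proposition says that both flux systems are present on
every scale, and that the plasma which has crossed the separatrix keeps
them apart.

\begin{prop}\label{gap}
Assume \eqref{standing} with $K$ large enough.
\par
{\bf (i)} If $3\la\tau_1\le\rho\le3\la\tau_2$, then
$S^\pm(\rho)\ge M\rho/C$, and each of the functions $v^\pm(t,\cdot)$
has both a zero and a positive value on $\partial D_\rho$.
\par
{\bf (ii)} If $\tau_1\le\tau\le\tau_2$, then
\begin{equation}\label{area}
\big|N\cap\{5\tau\le|x|\le8\tau\}\big|\ge
\frac{M\tau^3}{C\min\{S^+(3\la\tau),S^-(3\la\tau)\}}\,.
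\end{equation}
\end{prop}
\begin{proof}
Fix $\tau\in[\tau_1,\tau_2]$ and put
\[
s=t-\tau,\qquad w^\pm=v^\pm_{A(s)}(s,\cdot),\qquad h=c-A(s).
\]
Then $v^\pm(s,\cdot)=(w^\pm-h)_+$. By \eqref{back} we have
$h\ge M\tau/4$ and $h\ge2\sigma$.
\smallskip\par
\noindent\textbf{Step 1:} We first look at the earlier time $s$. By
\eqref{seed} and \eqref{speed}, the function $v^\pm(s,\cdot)$ is
positive somewhere in $D(x^\pm,5\tau)\subset D_{6\tau}$. Hence
$S_{w^\pm}(6\tau)>h$. By \eqref{p1} and \eqref{small},
\begin{equation}\label{circles}
\max_{\partial D_\rho}w^\pm>h/2\qquad\mbox{for }
6\tau\le\rho\le\la\tau .
\end{equation}
Since $w^+w^-=0$, each of the two functions also has a zero on each of
these circles. We may thus apply \eqref{p4} with $r=6\tau$ and
$\rho=\la\tau/2$. The choice of $\la$ gives
\[
h-e(\la\tau/2)\le\tfrac14\big(S_{w^\pm}(\la\tau)+\e\la\tau\big),
\]
and then \eqref{small} yields
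\begin{equation}\label{growth}
S_{w^\pm}(\la\tau)\ge3h .
\end{equation}

\noindent\textbf{Step 2:} We carry this information to the time $t$.
By \eqref{growth}, the maximum of $v^\pm(s,\cdot)$ on $D_{\la\tau}$ is
at least $\frac23S_{w^\pm}(\la\tau)$. Apply \eqref{p2} to
$v^\pm(s,\cdot)$, and then Lemma~\ref{transport} with $\Theta(z)=z$ and
$\Sigma=D_{2\la\tau}$. We obtain
\[
\tfrac23S_{w^\pm}(\la\tau)\le C\,S^\pm(3\la\tau)+C+e(\la\tau).
\]
By \eqref{small}, the last two terms add up to at most $h$ when $K$ is
large. In view of \eqref{growth},
\begin{equation}\label{compare}
\tfrac34M\tau\le S_{w^\pm}(\la\tau)\le C\,S^\pm(3\la\tau).
\end{equation}
This is the lower bound in (i), with $\rho=3\la\tau$. By \eqref{p1} and
\eqref{small}, both functions $v^\pm(t,\cdot)$ take a positive value on
$\partial D_\rho$. Their product vanishes, so (i) is proved. Since they
are $1$-Lipschitz, we also get
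\begin{equation}\label{upper}
S^\pm(3\la\tau)\le6\la\tau .
\end{equation}

\noindent\textbf{Step 3:} Fix one sign, and write $w=w^\pm$ and
$S=S^\pm(3\la\tau)$. Consider
\[
Z=\{x:\ 6\tau\le|x|\le7\tau,\ 0<w(x)<h/2\}.
\]
By Step 1, $w$ takes all values in $[0,h/2]$ on every circle of this
annulus. Hence $\int_Z|\nabla w|\,dx\ge h\tau/2$. On the other hand,
$\la\ge14$, so \eqref{p3}, \eqref{compare} and $\e\le M$ give
$\int_Z|\nabla w|^2dx\le ChS$. By the Cauchy--Schwarz inequality and
\eqref{upper},
\begin{equation}\label{Z}
|Z|\ge\frac{M\tau^3}{CS},\qquad\mbox{and in particular}\quad
|Z|\ge\frac{M\tau^2}C .
\end{equation}
On $Z$ we have $a(s,\cdot)<A(s)+h/2=c-h/2\le A(t)$. Choose a $C^1$
function $\Theta$ with $0\le\Theta\le1$, $\Theta(0)=1$, $\Theta=0$ on
$[\sigma,\infty)$ and $|\Theta'|\le2/\sigma$. Then
$f=\Theta((a-A(t))_+)$ equals $1$ on $Z$ at time $s$, and vanishes
outside $N$ at time $t$. Lemma~\ref{transport}, with the level $A(t)$
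and $\Sigma=\{6\tau\le|x|\le7\tau\}$, gives
\[
|Z|\le\Gamma\,\big|N\cap\{5\tau\le|x|\le8\tau\}\big|+C\tau^2/\sigma .
\]
By \eqref{seed} the last term is at most $CM\tau^2/K$, which is less
than $|Z|/2$ for large $K$. Now \eqref{Z} gives \eqref{area}, since the
sign was arbitrary.
\end{proof}

The second ingredient converts this gap into a change of the field
strength. Let
\[
b_\pm(r)=\frac{\sqrt{E^\pm(r)}}r,\qquad
\Phi(r)=\sqrt{b_+(r)\,b_-(r)} .
\]
The function $\Phi^4$ is the functional of \cite{ACF}. Since
$|\nabla v^\pm|\le1$, we have $\Phi\le\sqrt\pi$.

\begin{prop}\label{mono}
Assume \eqref{standing} with $K$ large enough. Then
\[
\max\{\Phi(2r),\Phi(2\la r)\}\ge\Phi(r)+M/C
\qquad\mbox{for }6\la\tau_1\le r\le\tau_2 .
\]
\end{prop}
\begin{proof}
By Proposition~\ref{gap}(i) we may apply \eqref{p4} to $v^\pm(t,\cdot)$
between the radii $\rho$ and $2\rho$, for
$3\la\tau_1\le\rho\le\la\tau_2$. The error is absorbed by means of
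\eqref{small}, and we get
\begin{equation}\label{SE}
M\rho/C\le S^\pm(\rho)\le C\sqrt{E^\pm(2\rho)} .
\end{equation}
Let $b=\min\{b_+(r),b_-(r)\}$. Taking $\rho=r/2$ in \eqref{SE} we find
\begin{equation}\label{blow}
\Phi(r)\ge b\ge M/C .
\end{equation}
If $\Phi(2\la r)\ge2\Phi(r)$, the assertion follows. Suppose the
contrary. Then
$E^+(2\la r)E^-(2\la r)\le16(2\la)^4E^+(r)E^-(r)$. Both $E^+$ and $E^-$
are nondecreasing, so $E^\pm(2\la r)\le CE^\pm(r)$ for each sign. Now
\eqref{SE} with $\rho=\la r$ gives
\begin{equation}\label{doubling}
S^\pm(\la r)\le C\,b_\pm(r)\,r .
\end{equation}

Let $r\le\rho\le2r$ and $w=v^\pm(t,\cdot)$. Denote by
$\theta_\pm(\rho)>0$ the angular measure of
$\{w>0\}\cap\partial D_\rho$. Then $g=2\pi-\theta_+-\theta_-$ is the
angular measure of $N\cap\partial D_\rho$. Test \eqref{kato} with $w$
times radial cut-off functions which approximate $1_{D_\rho}$. For
almost every $\rho$ this yields
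\[
E^\pm(\rho)\le\int_{\partial D_\rho}w\,\partial_\rho w
+\e\rho\,S^\pm(\rho).
\]
By \eqref{doubling} and $E^\pm(\rho)\ge b_\pm(r)^2r^2$, the last term
is at most $\gamma E^\pm(\rho)$, where $\gamma=C\e/b$. By \eqref{blow}
and \eqref{standing}, $\gamma\le1/2$ for large $K$.
\par
The function $w$ has a zero on $\partial D_\rho$, and each arc on which
it is positive has length at most $\rho\theta_\pm$. By Wirtinger's
inequality, the norm of $w$ in $L^2(\partial D_\rho)$ is at most
$\rho\theta_\pm/\pi$ times that of its tangential derivative. Therefore
\[
(1-\gamma)E^\pm(\rho)\le\int_{\partial D_\rho}w\,\partial_\rho w
\le\frac{\rho\theta_\pm}{2\pi}\int_{\partial D_\rho}|\nabla w|^2
=\frac{\rho\theta_\pm}{2\pi}\,(E^\pm)'(\rho).
\]
Moreover
\[
\frac{2\pi}{\theta_+}+\frac{2\pi}{\theta_-}\ge\frac{8\pi}{2\pi-g}
\ge4+\frac{2g}\pi .
\]
Since $\Phi^4=\rho^{-4}E^+E^-$, it follows that
\begin{equation}\label{ode}
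4\rho\,\frac{\Phi'(\rho)}{\Phi(\rho)}
\ge(1-\gamma)\Big(4+\frac{2g}\pi\Big)-4\ge\frac g\pi-4\gamma .
\end{equation}
We use \eqref{area} with $\tau=r/5$, together with \eqref{doubling}:
\[
\int_r^{2r}g(\rho)\,\frac{d\rho}\rho\ge
\frac{|N\cap\{r\le|x|\le2r\}|}{4r^2}\ge\frac M{Cb}\,.
\]
As $\gamma\le CM/(Kb)$, integration of \eqref{ode} gives, for large
$K$,
\[
\log\frac{\Phi(2r)}{\Phi(r)}\ge\frac M{Cb}\,.
\]
Finally $\Phi(r)\ge b$, so $\Phi(2r)\ge\Phi(r)+M/C$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}:}
Put $r_1=6\la\tau_1$. The definitions give
$\tau_2/r_1\ge M^4L/(CK)$. Fix $K$ so large that the above statements
hold and $\tau_2/r_1\ge M^4L/K^2$. If $M=0$ or $\e>M/K$, then
\eqref{bound} holds with any $C_1\ge K$. In the remaining case we claim
that
\begin{equation}\label{last}
\log L\le\frac CM+\log\frac{K^2}{M^4}\,.
\end{equation}
This is clear if $L<K^2/M^4$. Otherwise \eqref{standing} holds, and we
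apply Proposition~\ref{mono} repeatedly, starting from $r_1$, until the
radius exceeds $\tau_2$. Each step multiplies the radius by at most
$2\la$ and increases $\Phi$ by at least $M/C$. Since
$0\le\Phi\le\sqrt\pi$, there are at most $C/M$ steps. Hence
$\log(\tau_2/r_1)\le C/M$, which proves \eqref{last}. The function
$M\log(K^2/M^4)$ is bounded above on $(0,11]$. So $M\log L$ is bounded
by a constant depending only on $\Gamma$, and \eqref{bound} follows.
\hfill$\Box$

\section{Appendix: Construction of the examples}\label{App}
In this section we prove Theorem~\ref{example}. Points of the plane are
written $(x,y)$, subscripts denote partial derivatives, all constants
are absolute, and $\de$ is small. The inflow field is Petschek's
potential field up to the radius $R=e^{1/\de}$, and it carries a
reverse current farther out, as in Sonnerup's model. We use the even
convex $C^2$ function
\[
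m(s)=\tfrac18(3+6s^2-s^4)\quad(|s|\le1),\qquad m(s)=|s|\quad(|s|\ge1).
\]
It satisfies $m(s)\ge\max(3/8,|s|)$, $m''=\frac32(1-s^2)_+$ and
$m-sm'=\frac38(1-s^2)_+^2$. Also $m'(s)\ge\min(1,s)$ for $s\ge0$.
\medskip\par
\noindent\textbf{Step 1:} We define the field outside the jets. Choose
smooth functions $p$ and $q$ on $\R$, with second derivatives bounded
independently of $\de$, such that:
\begin{itemize}
\item $p(z)=z$ for $z\le1/\de$, $p$ is constant for $z\ge1/\de+1$, and
$0\le p'\le1$;
\item $q(z)=1$ for $z\le1/\de+1$, $q(z)=0$ for $z\ge1/\de+6$, and
$-1/4\le q'\le0$.
\end{itemize}
For $x\in\R$ and $Y\ge3/8$ let $r=\sqrt{x^2+Y^2}$ and
\[
F(x,Y)=\big(1+\de p\big)Y-\de\Big(q\,x\arctan\frac xY
+(1-q)\,Y\,m\Big(\frac xY\Big)\Big),
\]
where $p$ and $q$ are evaluated at $\log r$. For $r\le R$ the function
$F$ is the real part of $\zeta(1+\de\log\zeta)$, $\zeta=Y+ix$, so it is
harmonic. If $r\ge e^6R$ and $|x|\ge Y$, then $F_{YY}=0$. Everywhere we
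have
\begin{equation}\label{F}
\tfrac12\le F_Y\le3,\qquad|\nabla^2F|\le\frac{C\de}r,\qquad
\frac{\de x}{2r}\le-F_x\le\frac{C\de x}r\quad(x\ge0).
\end{equation}
Only the lower bound for $-F_x$ needs comment. Where $p'\ne0$ we have
$q=1$ and
\[
-F_x/\de=\arctan(x/Y)+(1-p')xY/r^2\ge x/r .
\]
Elsewhere we note that $x\arctan(x/Y)$ and $Ym(x/Y)$ both lie in
$[0,\pi r/2]$ and have $x$-derivatives at least $x/r$. Hence
$-F_x/\de\ge(1-\pi/8)x/r$.
\medskip\par
\noindent\textbf{Step 2:} We join the upper and the lower field. Put
\[
W(x)=\sqrt{1+(\de x/10)^2},\qquad s=y/W,\qquad Y(x,y)=W\,m(s),
\]
\[
\alpha(x,y)=F(x,Y(x,y))-F(0,3/8),\qquad J=\{|y|\le W(x)\}.
\]
The function $\alpha$ is $C^2$ and even in each variable, and $Y=|y|$
outside the jet region $J$. We have
\[
Y_y=m',\quad Y_x=W'(m-sm'),\quad Y_{yy}=\frac{m''}W,\quad
0\le Y_{xx}\le\frac{C\de^2}W .
\]
In particular $|Y_x|$ and $\big||\nabla Y|^2-1\big|$ are at most
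$C(1-s^2)_+$. Since $r\ge3W/8$, the identity
\[
\Delta\alpha=\Delta F+F_Y\,\Delta Y+2F_{xY}Y_x
+F_{YY}\big(|\nabla Y|^2-1\big)
\]
and \eqref{F} give, for small $\de$,
\begin{equation}\label{lap}
\Delta\alpha\ge\frac{(1-s^2)_+}{2W}-\frac{C\de}r\,1_{\{r\ge R\}} .
\end{equation}
In $J$ we have $r\le|x|+W\le11W/\de$. Therefore
$|W'|\le11\de|x|/(100r)$ and $|F_YY_x|\le\de|x|/(4r)$ there. Thus in the
quadrant $Q=\{x\ge0,\ y\ge0\}$
\begin{equation}\label{mon}
\tfrac12\min(1,s)\le\alpha_y\le3,\qquad
\frac{\de x}{4r}\le-\alpha_x\le\frac{C\de x}r .
\end{equation}
We shall also need
\begin{equation}\label{size}
W/C\le1+|\alpha|\le CW\qquad\mbox{in }J .
\end{equation}
The upper bound follows from $\de r\le11W$. If $|x|\le W$, then
$W\le2$ and the lower bound is clear. If $|x|\ge W$, it follows from
$F\le3W-\frac\pi4\de|x|\le3-\de|x|/3$.
\medskip\par
\noindent\textbf{Step 3:} We construct the flow. Let $k$ be a smooth
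even function with values in $[0,1]$, equal to $1$ on
$[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Set
\[
\chi=k(s)k(\de x),\qquad f_1=1-k(s),\qquad f_2=k(s)\big(1-k(\de x)\big),
\]
so that $f_1+f_2=1-\chi$. By the previous steps, in $Q$ we have
\begin{align}
&\alpha_y\ge\frac18,\quad
|\alpha_{yy}|+|\partial_yf_1|\le C\Big(|F_{YY}|+\frac{1_J}W\Big)
&&\mbox{on the support of }f_1,\label{f1}\\
&{-\alpha_x}\ge\frac\de C,\quad
|\alpha_{xx}|+\de\,|\partial_xf_2|\le\frac{C\de^2}W
&&\mbox{on the support of }f_2 .\label{f2}
\end{align}
For \eqref{f2} note that this support lies in $J$, and that $x$, $r$
and $W/\de$ are comparable on it.
\par
By \eqref{mon}, a level set $\{\alpha=c\}\cap Q$ meets each vertical
and each horizontal line at most once. Define
\[
\Psi_1(x,c)=\de\int_0^x\frac{f_1}{\alpha_y}\,dx',\qquad
\Psi_2(y,c)=\de\int_0^y\frac{f_2}{|\alpha_x|}\,dy' .
\]
The integrands are evaluated at the point of the level set with
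abscissa $x'$, respectively with ordinate $y'$. They are taken to be
zero if there is no such point. Since $f_1$ vanishes near $y=0$ and
$f_2$ near $x=0$, both functions are $C^1$. Let
\[
\psi(x,y)=\Psi_1(x,\alpha(x,y))+\Psi_2(y,\alpha(x,y)).
\]
By \eqref{mon}, $\psi$ vanishes on both axes. Its odd extension in each
variable is therefore $C^1$ on $\R^2$. The field $u=(\psi_y,-\psi_x)$
is continuous and divergence free, and
\begin{equation}\label{ohm}
u\cdot\nabla\alpha=-\de(f_1+f_2)=-\de(1-\chi).
\end{equation}

We check that $|u|\le C$. The derivatives $\partial_x\Psi_1$,
$\partial_y\Psi_2$ and $\nabla\alpha$ are bounded. Differentiating
under the integral sign and using \eqref{f1} and \eqref{f2}, we get
\[
|\partial_c\Psi_1|\le C\de\int\Big(|F_{YY}|+\frac{1_J}W\Big)dx',\qquad
|\partial_c\Psi_2|\le C\int\frac{1_J}W\,dy',
\]
the integrals being taken along the level set. By \eqref{size}, on its
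part inside $J$ the number $W$ is comparable to $1+|c|$, while
$\de x'$ and $y'$ are at most $C(1+|c|)$. Hence the terms containing
$1_J$ are bounded. Next, $|F_{YY}|\le C\de/r$, and $F_{YY}$ vanishes
unless $r\le e^6R$ or $x'\le Y$. The first region contributes at most
$C\de^2\log R=C\de$. In the second region $Y/2\le F\le3Y$, and $F$ is
constant on the level set. So there $x'\le2F$ and $r\ge F/3$, and the
contribution is at most $C\de^2$.
\medskip\par
\noindent\textbf{Step 4:} On the support of $\chi$ we have $r<R$,
$W\le2$ and $|s|\le1/2$. Thus $\Delta\alpha\ge1/6$ there, by
\eqref{lap}. Define
\[
a(t,x,y)=\alpha(x,y)+\de t,\qquad\eta=\de\chi/\Delta\alpha ,
\]
with $\eta=0$ outside the support of $\chi$. Then $\eta$ is continuous,
$0\le\eta\le6\de\le1$, and \eqref{ohm} shows that \eqref{ind} holds.
Conditions ({\bf C1}) and ({\bf C2}) are satisfied with $\varrho=1$.
\par
By \eqref{mon}, $\alpha\le0$ on the $x$-axis, while $\alpha\ge0$ on the
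$y$-axis and $\alpha(0,y)\to\infty$ as $|y|\to\infty$. Let
$G^\pm=\{\alpha>0,\ \pm y>0\}$; then ({\bf C3}) holds. If $c\ge\de t$,
the set $\Omega(t,c)$ does not meet $\{y=0\}$, so $c$ is not
reconnected. If $0\le c<\de t$, take $y_0>0$ with $\alpha(0,y_0)>c$.
The time segments over $(0,\pm y_0)$ and the segment of the $y$-axis at
time $t$ form a path in $\Omega(t,c)$. Hence $A(t)=\de t$.
\par
Finally $r\ge\sqrt{x^2+y^2}$, so \eqref{lap} gives
$j_-\le C\de/\max(R,\sqrt{x^2+y^2})$. The integral of this function
over any disc of radius $\rho$ is at most $C\de\rho\min(1,\rho/R)$.
This is the required bound on $\e(1,L)$, and the proof of
Theorem~\ref{example} is complete.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ACF} H.~W. Alt, L.~A. Caffarelli and A.~Friedman, Variational
problems with two phases and their free boundaries, \emph{Trans. Amer.
Math. Soc.} 282 (1984), 431--461.

\bibitem{BHYR} A.~Bhattacharjee, Y.-M. Huang, H.~Yang and B.~Rogers,
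Fast reconnection in high-Lundquist-number plasmas due to the plasmoid
instability, \emph{Phys. Plasmas} 16 (2009), 112102.

\bibitem{BCGJ} C.~J. Bishop, L.~Carleson, J.~B. Garnett and P.~W.
Jones, Harmonic measures supported on curves, \emph{Pacific J. Math.}
138 (1989), 233--236.

\bibitem{Bi} D.~Biskamp, Magnetic reconnection via current sheets,
\emph{Phys. Fluids} 29 (1986), 1520--1531.

\bibitem{Ca} T.~Carleman, Sur une in\'egalit\'e diff\'erentielle dans
la th\'eorie des fonctions analytiques, \emph{C. R. Acad. Sci. Paris}
196 (1933), 995--997.

\bibitem{CCL} P.~Caro, G.~Ciampa and R.~Luc\`a, Magnetic reconnection
in magnetohydrodynamics, arXiv:2209.09600.

\bibitem{CLS} P.~A. Cassak, Y.-H. Liu and M.~A. Shay, A review of the
0.1 reconnection rate problem, \emph{J. Plasma Phys.} 83 (2017),
715830501.

\bibitem{CH} P.~Constantin and Z.~Hu, Electric inertia and ideal
magnetic reconnection in 2D, arXiv:2604.15568.

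\bibitem{EA} G.~L. Eyink and H.~Aluie, The breakdown of Alfv\'en's
theorem in ideal plasma flows: necessary conditions and physical
conjectures, \emph{Physica D} 223 (2006), 82--92.

\bibitem{FL} D.~Faraco and S.~Lindberg, Proof of Taylor's conjecture on
magnetic helicity conservation, \emph{Comm. Math. Phys.} 373 (2020),
707--738.

\bibitem{Ku} R.~M. Kulsrud, Magnetic reconnection: Sweet-Parker versus
Petschek, \emph{Earth Planets Space} 53 (2001), 417--422.

\bibitem{Liu} Y.-H. Liu et al., Why does steady-state magnetic
reconnection have a maximum local rate of order 0.1?, \emph{Phys. Rev.
Lett.} 118 (2017), 085101.

\bibitem{Pa} E.~N. Parker, Sweet's mechanism for merging magnetic
fields in conducting fluids, \emph{J. Geophys. Res.} 62 (1957),
509--520.

\bibitem{Pe} H.~E. Petschek, Magnetic field annihilation, in
\emph{AAS--NASA Symposium on the Physics of Solar Flares} (W.~N. Hess,
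ed.), NASA SP-50, 1964, 425--439.

\bibitem{PF86} E.~R. Priest and T.~G. Forbes, New models for fast
steady state magnetic reconnection, \emph{J. Geophys. Res.} 91 (1986),
5579--5588.

\bibitem{PF} E.~R. Priest and T.~G. Forbes, \emph{Magnetic
Reconnection: MHD Theory and Applications}, Cambridge University Press,
2000.

\bibitem{ST} K.~Shibata and S.~Tanuma, Plasmoid-induced-reconnection
and fractal reconnection, \emph{Earth Planets Space} 53 (2001),
473--482.

\bibitem{So} B.~U.~\"O. Sonnerup, Magnetic-field re-connexion in a
highly conducting incompressible fluid, \emph{J. Plasma Phys.} 4
(1970), 161--174.

\bibitem{SP} A.~M. Soward and E.~R. Priest, Fast magnetic field line
reconnection, \emph{Philos. Trans. Roy. Soc. London Ser. A} 284 (1977),
369--417.

\bibitem{Sw} P.~A. Sweet, The neutral point theory of solar flares, in
\emph{Electromagnetic Phenomena in Cosmical Physics} (B.~Lehnert, ed.),
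Cambridge University Press, 1958, 123--134.

\bibitem{ULS} D.~A. Uzdensky, N.~F. Loureiro and A.~A. Schekochihin,
Fast magnetic reconnection in the plasmoid-dominated regime,
\emph{Phys. Rev. Lett.} 105 (2010), 235002.

\bibitem{Va} V.~M. Vasyliunas, Theoretical models of magnetic field
line merging, \emph{Rev. Geophys. Space Phys.} 13 (1975), 303--336.

\end{thebibliography}
\end{document}
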